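\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{R}^3}
\newcommand{\J}{\mathcal{J}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Complexity of Regular Homotopies]
{Complexity of Regular Homotopies \\ of Surfaces in 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Smale--Hirsch theorem is realized by a universal differential
polynomial. We deduce that two regularly homotopic immersions of a closed surface
into $\E$, given piecewise by rational maps with $N$ coefficients in all, can be joined
with $O(N^2)$ tangencies, $O(N^3)$ births and deaths of triple points and $O(N^4)$
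quadruple points. None of the three exponents can be lowered.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

A generic regular homotopy of a closed surface in $\E$ passes through finitely many
codimension one events, or CEs. Nowik [N1], [N2] classified the invariants of finite
order with respect to these events, and found that all are functions of one invariant of
order one. Such invariants tell us which CEs a regular homotopy between two given
immersions \emph{must} contain. Here we take up the opposite question, of how many CEs
are \emph{enough}. For plane curves the answer grows quadratically in the number of
crossings [N3]; see also [MY] for polygons. For surfaces we know of no earlier explicit
bound. The usual proofs of the theorem of Smale [S] and Hirsch [H] subdivide or corrugate
at a rate which depends on how close the data are to being degenerate.

We give a proof whose complexity does not depend on this. In any dimension and positive
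codimension, a fixed differential polynomial with finitely many real parameters turns
families of formal immersions into families of immersions. For polynomial data it
multiplies the degree only by a constant. For surfaces in $\E$ the formal data can be
written down too, so a single algebraic formula joins any two regularly homotopic
immersions of any closed surface. This gives the three bounds of the abstract, with
absolute constants. The exponents $2$ and $3$ are attained in every regular homotopy class
of every surface. We attain the exponent $4$ only on a disconnected surface. So for a
connected surface we show only that the total number of CEs needed in the worst case has
order between $N^3$ and $N^4$.

The scheme of making one coordinate exact at a time is the removal of singularities of
Gromov and Eliashberg [GE], [Gr, \S2.1]. What is new is that each step is carried out by a
global polynomial formula. Its correction term has the form $\sum C_k h_k h_{k+1}$, a device
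known from the construction of strict Lyapunov functions [MM] and from hypocoercivity [V].
In contrast to the Lipschitz estimates of quantitative topology, such as [CDMW], our bounds
involve no metric hypothesis.

Section \ref{bac} recalls what we need about CEs, formal immersions and semialgebraic
sets, and Section \ref{sta} states the results. The formula is constructed in Section
\ref{for}. The upper bounds are derived from it in Section \ref{upp}, and the lower bounds
are proved in Section \ref{low}.

\section{Background}\label{bac}

Each construction below loses a number of derivatives which depends only on the
dimensions. We fix $s$ larger than the total loss by a sufficient margin, and take the given
maps to be of class $C^s$. The symbol $j$ denotes jets of some fixed order smaller than $s$,
written in local coordinates.

Let $F$ be a closed surface, which need not be connected or orientable. An immersion
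$f:F\to\E$ is \emph{stable} if its self intersection consists of transverse double curves and
transverse triple points. Ignoring co-orientations, there are four kinds of CE [Go], [N1]:
the elliptic and hyperbolic \emph{tangencies} $E,H$ of two sheets, the tangency $T$ of a double
curve with a third sheet, and the quadruple point $Q$. A regular homotopy between stable
immersions is \emph{generic} if it is stable except at finitely many times, at each of which it
crosses the stratum of a single CE transversally.

Let $K(x,t)$ be a regular homotopy, and put $\nu=\partial_1K\times\partial_2K$ in local
coordinates. A CE involving $k$ sheets gives a solution $(x_1,\dots,x_k,t)$ of the system
\begin{equation}\label{sys}
\begin{gathered}
K(x_1,t)=\dots=K(x_k,t),\\
\nu(x_1,t)\cdot\partial_1K(x_2,t)=\nu(x_1,t)\cdot\partial_2K(x_2,t)=0\quad\text{if }k=2,\\
\det\big(\nu(x_1,t),\nu(x_2,t),\nu(x_3,t)\big)=0\quad\text{if }k=3 .
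\end{gathered}
\end{equation}
For each $k=2,3,4$ these are $2k+1$ equations in $2k+1$ unknowns. If $K$ is generic, the solution
is \emph{nondegenerate}, that is, the Jacobian of the system is nonzero there.

Stability and genericity follow from finitely many transversality conditions on multijets,
of bounded order and at a bounded number of points. Polynomials of sufficiently high degree
have arbitrary jets of this order at this many distinct points. So the parametric
transversality theorem gives the following standard fact.

\begin{lemma}\label{gen}
There is a constant $D$ with the following property. Let $e:F\to\R^{12}$ be an embedding,
and let $\Pi$ range over the small polynomial maps of degree at most $D$ with values in $\E$.
If $f$ is an immersion, then $f+\Pi\circ e$ is stable for almost every $\Pi$. If $K$ is a regular
homotopy between stable immersions, then $K(x,t)+t(1-t)\Pi(e(x),t)$ is generic for almost
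every $\Pi$.
\end{lemma}

A stable immersion $f$ provides such an embedding, namely $e_f=(f,\pi_f)$, where $\pi_f(x)\in\R^9$
is the orthogonal projection onto the tangent plane of $f$ at $x$.

For stable $f$ let $\tau(f)$ be the number of triple points. Let $\delta(f)$ be the number of double
circles, meaning components of the manifold of unordered pairs $x\neq y$ with $f(x)=f(y)$. Then
$\tau$ changes by $2$ at a CE of type $T$ and is otherwise constant; it is one of the order one
invariants of [N1]. The number $\delta$ changes by at most $1$ at a tangency and is otherwise
constant.

A \emph{formal immersion} of a manifold $M$ into $\R^n$ is an $n$-tuple $\psi=(\psi_1,\dots,\psi_n)$ of
1-forms which span $T^*_xM$ at every point $x$. A map $u$ is an immersion exactly when $du$ is a
formal immersion.

Given immersions $f,g:F\to\E$, let $A(x)$ be the linear map of $\E$ which satisfies $A\,df=dg$ and
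takes the unit normal of $f$ to that of $g$. Both normals are taken with respect to the same local
orientation, whose choice does not affect $A$. We have $\det A>0$, so $A=RU$ uniquely, with $R\in SO(3)$
and $U$ upper triangular with positive diagonal. For a nonzero quaternion $w$ let $\Rot(w)$ be the
rotation $\xi\mapsto w\xi w^{-1}$. If $f$ and $g$ are regularly homotopic, then $R:F\to SO(3)$ is null
homotopic. It therefore has a continuous \emph{lift} $q:F\to S^3$ with $\Rot(q)=R$.

A \emph{Nash function} is a real analytic function with semialgebraic graph. We use three facts
from real algebraic geometry; see [BCR], [BPR].
\begin{enumerate}
\item[(S1)] Projections of semialgebraic sets are semialgebraic. Sums, products and partial derivatives
of Nash functions are Nash.
\item[(S2)] A discrete semialgebraic set is finite. The finite fibers of a given semialgebraic map have
bounded cardinality.
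\item[(S3)] A subset of $\R^k$ defined by a Boolean combination of sign conditions on $c$ polynomials
of degree at most $d$ has at most $C(k,c)\,d^k$ connected components.
\end{enumerate}

\section{Statement of Results}\label{sta}

Fix integers $1\leq m<n$, $a\geq0$ and $p\geq m$. Let $I=[0,1]^a$, so that $I$ is a point with empty
boundary when $a=0$. The \emph{data} consist of the following.
\begin{itemize}
\item A closed $m$-manifold $M$, an immersion $\iota:M\to\R^p$, and a Riemannian metric $\gamma$ on $T^*M$.
\item Families of maps $u^t:M\to\R^n$ and of formal immersions $\psi^t$ of $M$ into $\R^n$, for $t\in I$,
such that $\psi^t=du^t$ for $t\in\partial I$.
\end{itemize}

\begin{thm}\label{formula}
There is a polynomial map $\Phi$, depending only on $m,n,a,p$, with the following property. For any
data there is a value of the finite dimensional parameter $\lambda$ such that
$$K^t(x)=\Phi\big(ju^t(x),\,j\psi^t(x),\,j\iota(x),\,j\gamma(x),\,t,\,\lambda\big)$$
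is independent of the local coordinates, is an immersion for every $t\in I$, and equals $u^t$ for
$t\in\partial I$. Furthermore, the family $dK^t$ is homotopic to $\psi^t$ through formal immersions,
relative to $\partial I$.
\end{thm}

With the formula omitted, this is the parametric Smale--Hirsch theorem.

\begin{cor}\label{degree}
Let $M\subset\R^p$ be a compact nonsingular real algebraic set of dimension $m<n$. There is
$C=C(M,n,a)$ with the following property. If all $u^t$ and all coefficients of the $\psi^t$ are
polynomials of degree at most $d$, where $d\geq1$, then the immersions $K^t$ can be taken to be
polynomial of degree at most $Cd$.
\end{cor}

For surfaces in $\E$ no formal data need be supplied. Let $\J$ be the space of pairs of jets of
immersions $\R^2\to\E$ at a point, and let
$$\widetilde\J=\{(J,q)\in\J\times S^3:\ \Rot(q)=R(J)\}.$$
This is a Nash double covering of $\J$. An \emph{expression} is a Nash map defined on an open
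semialgebraic subset of $\widetilde\J\times\R\times\R^c$, for some $c$ and some order of jets. Its last two
arguments are the time $t$ and a parameter $\lambda$.

\begin{thm}\label{surf}
There is an expression $\Psi$ with the following property. For any closed surface $F$ and any regularly
homotopic stable immersions $f,g:F\to\E$, there are a lift $q$ and a value of $\lambda$ such that
$$K(x,t)=\Psi\big(jf(x),\,jg(x),\,q(x),\,t,\,\lambda\big)$$
is a generic regular homotopy from $f$ to $g$.
\end{thm}

\begin{dfn}\label{size}
A pair of immersions $f,g:F\to\E$ has \emph{size at most $N$} if there are $\ell,d\geq1$ with $\ell d^2\leq N$
and a cover of $F$ by $\ell$ closed sets, called patches, such that the following holds. Each patch lies in
a coordinate chart, and on it the components of $f$ and $g$ are quotients of polynomials of degree at most
$d$, with nonvanishing denominators.
\end{dfn}

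Up to a constant, $\ell d^2$ is the number of coefficients. For instance, two polynomial immersions of the
round sphere of degree $d$ have size $O(d^2)$. Two spline surfaces of fixed degree on the same $\ell$ patches
have size $O(\ell)$. Nothing is assumed about the coefficients, the shape of the patches or the genus.

\begin{thm}\label{upper}
There is an absolute constant $C$ such that any two regularly homotopic stable immersions
$f,g:F\to\E$ of size at most $N$ are joined by a generic regular homotopy with at most $CN^2$
tangencies, at most $CN^3$ CEs of type $T$, and at most $CN^4$ CEs of type $Q$.
\end{thm}

\begin{thm}\label{lower}
\begin{enumerate}
\item For every closed surface $F$ and every regular homotopy class of immersions of $F$ into $\E$ there
is $c>0$ with the following property. For arbitrarily large $N$ the class contains stable $f,g$ of size at most
$N$, such that every generic regular homotopy between them has at least $cN^2$ tangencies and at least
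$cN^3$ CEs of type $T$.
\item Let $F$ be a disjoint union of four tori. There is $c>0$ such that for arbitrarily large $N$ there are
regularly homotopic stable $f,g$ of size at most $N$, such that every generic regular homotopy between them
has at least $cN^4$ CEs of type $Q$.
\end{enumerate}
\end{thm}

The lower bounds for $T$ and $Q$ come from invariants of order one.

\section{Proof that a polynomial formula exists}\label{for}

Put $r=m+a$ and $\beta(t)=\prod_{b=1}^a t_b(1-t_b)$, so that $\partial I=\{\beta=0\}$. All functions, forms
and vector fields in this section live on $M$ and depend on $t\in I$. Derivatives are taken in the $M$
direction only. For a 1-form $\alpha$, let $\alpha^\sharp$ be the vector field dual to it under $\gamma$.

Fix an index $i$. We will replace $\psi_i$ by an exact form, while changing the other forms only by exact
ones. Choose polynomials $P_l$ on $\R^p$ of degree at most $r+1$, one for each $l\neq i$, and put
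$$\varphi_i=\psi_i,\qquad \varphi_l=\psi_l+\beta\,d(P_l\circ\iota)\quad(l\neq i).$$
For each $l\neq i$ define an endomorphism $B_l$ of $TM$, a vector field $V_l$ and functions $h_{l,k}$ by
\begin{gather*}
B_l(\xi)=\sum_{b\neq l}\varphi_b(\xi)\,\varphi_b^\sharp,\qquad V_l=\adj(B_l)\,\varphi_i^\sharp,\\
h_{l,0}=\varphi_l(V_l),\qquad h_{l,k+1}=V_l(h_{l,k}).
\end{gather*}
Here $\adj$ is the adjugate, so $\adj(B_l)B_l=\det(B_l)\,\mathrm{Id}$. The endomorphism $B_l$ is
self-adjoint and positive semidefinite. Its determinant is positive exactly where the forms $\varphi_b$,
$b\neq l$, span.

\begin{lemma}\label{sard}
For almost every choice of the polynomials $P_l$ the following holds for all $l\neq i$. There is no point
of $M\times I$ at which
$$\beta>0,\qquad V_l\neq0,\qquad h_{l,0}=\dots=h_{l,r}=0 .$$
\end{lemma}

\begin{proof}
Fix $l$. The field $V_l$ does not depend on $P_l$. So adding a polynomial $P$ to $P_l$ adds
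$\beta\,V_l^{k+1}(P\circ\iota)$ to $h_{l,k}$.

At a point $(x,t)$ where $V_l\neq0$, choose an affine function $y$ on $\R^p$ with $y(\iota(x))=0$ and
$V_l(y\circ\iota)\neq0$. The matrix
$$\big(V_l^{k+1}((y\circ\iota)^{b+1})\big)_{0\leq k,b\leq r}$$
at this point is triangular with nonzero diagonal. Hence $(h_{l,0},\dots,h_{l,r})$, regarded as a function
of $x$, $t$ and all the polynomials, is a submersion on the open set where $\beta>0$ and $V_l\neq0$.

Its zero set has codimension $r+1$, whereas $\dim(M\times I)=r$. So the projection of the zero set to the
space of polynomials has measure zero.
\end{proof}

Choose the $P_l$ as in Lemma \ref{sard}, and so small that the segment from $\psi$ to $\varphi$ consists of
formal immersions. For constants $C_0,\dots,C_{r-1}$ put
\begin{equation}\label{step}
w=u_i+\beta\sum_{k=0}^{r-1}C_k\sum_{l\neq i}h_{l,k}\,h_{l,k+1}.
\end{equation}

\begin{lemma}\label{key}
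The constants can be chosen so that, for every $\sigma\in[0,1]$, replacing $\varphi_i$ by
$(1-\sigma)\varphi_i+\sigma\,dw$ in $\varphi$ gives a formal immersion for all $t\in I$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset M\times I$ be the compact set where the forms $\varphi_l$, $l\neq i$, fail to span. Off
$\Sigma$ there is nothing to prove. At a point of $\Sigma$ these forms have rank $m-1$, so there is a unique
vector $v$ with
$$\varphi_i(v)=1,\qquad\varphi_l(v)=0\quad(l\neq i).$$
It depends continuously on the point of $\Sigma$. It is enough to arrange that $v(w)>0$ on $\Sigma$.

On $\Sigma$ we have $B_lv=\varphi_i^\sharp$, and so $V_l=\det(B_l)\,v$. Therefore at each point of $\Sigma$
\begin{equation}\label{onS}
h_{l,0}=0,\qquad h_{l,k+1}=\det(B_l)\,v(h_{l,k}).
\end{equation}
The $n-1\geq m$ forms $\varphi_l$, $l\neq i$, have rank $m-1$ at such a point, so one of them is a linear
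combination of the others. For that $l$ we have $\det(B_l)>0$, and so $V_l\neq0$.

Let $\Sigma_k\subset\Sigma$ be the compact set where $h_{l,b}=0$ for all $l\neq i$ and all $b\leq k$. By
\eqref{onS}, $\Sigma_0=\Sigma$. By the previous paragraph and Lemma \ref{sard}, $\Sigma_r\subset\{\beta=0\}$.
Put
$$G_k=\beta\sum_{l\neq i}h_{l,k}\,h_{l,k+1},\qquad w_r=u_i,\qquad w_k=w_{k+1}+C_kG_k ,$$
so that $w=w_0$. At points of $\Sigma$ with $\beta=0$ we have $dw_k=du_i=\varphi_i$, and so $v(w_k)=1$ whatever
the constants. In particular $v(w_r)>0$ on $\Sigma_r$.

We choose $C_{r-1},\dots,C_0$ in this order, so that $v(w_k)>0$ on $\Sigma_k$. Assume that $v(w_{k+1})>0$ on
$\Sigma_{k+1}$. On $\Sigma_k$ all the $h_{l,k}$ vanish, so by \eqref{onS}
$$v(G_k)=\beta\sum_{l\neq i}v(h_{l,k})\,h_{l,k+1}=\beta\sum_{l\neq i}\det(B_l)\,v(h_{l,k})^2\geq0
\qquad\text{on }\Sigma_k .$$
Equality holds only where $\beta=0$ or all the $h_{l,k+1}$ vanish, and at such points $v(w_{k+1})>0$. So $v(G_k)$
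has a positive lower bound on the compact subset of $\Sigma_k$ where $v(w_{k+1})\leq0$. Any sufficiently
large $C_k>0$ now gives $v(w_k)>0$ on $\Sigma_k$. For $k=0$ this is what was required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Apply Lemma \ref{key} for $i=1,\dots,n$ in turn, each time taking for $\psi$ the formal immersion produced
by the previous step. No step changes the forms for $t\in\partial I$, and each step comes with a homotopy
through formal immersions relative to $\partial I$.

Step $i$ makes the $i$th form the differential of the function \eqref{step}, which equals $u_i$ for $t\in\partial I$.
Later steps only add functions of the form $\beta\,P\circ\iota$ to it. After $n$ steps we have functions
$K_1,\dots,K_n$ whose differentials span, and which agree with $u$ for $t\in\partial I$.

All the operations used are independent of the coordinates, and in coordinates they are sums, products and
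partial derivatives. Their number depends only on $m,n,a,p$. So $K$ is given by a fixed polynomial $\Phi$.
The parameter $\lambda$ consists of the constants $C_k$ and the coefficients of the $P_l$ from all $n$ steps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
There are finitely many polynomial vector fields $X_b$ which are tangent to $M$ and span $TM$ at every point.
They are obtained by Cramer's rule from the gradients of $(p-m)$-tuples of generators of the ideal of $M$.
Let $\iota$ be the inclusion and let $\gamma=\sum X_b\otimes X_b$, so that $\alpha^\sharp=\sum\alpha(X_b)X_b$.

By the Cayley--Hamilton theorem, $\adj(B_l)$ is a polynomial in $B_l$ and the traces of its powers. These traces
are polynomials in the functions $\varphi_b(\varphi_{b'}^\sharp)$. So each step consists of a bounded number of
sums, products, pairings and derivatives of polynomial functions, forms and vector fields. It therefore
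multiplies the degree by at most a constant.
\end{proof}

\section{Proof that $O(N^k)$ CEs with $k$ sheets suffice}\label{upp}

A lift $q$ is locally a Nash function of the 1-jets of $f$ and $g$. So by (S1) and the chain rule, functions given
by expressions are closed under sums, products and partial derivatives. The resulting expressions do not
depend on $F$, $f$ or $g$.

\begin{proof}[Proof of Theorem \ref{surf}]
Let $A=RU$ and $q$ be as in Section \ref{bac}. The set $q(F)$ has measure zero in $S^3$, so there is a unit
quaternion $\epsilon\neq-1$ with $-\epsilon\notin q(F)$. For $t\in[0,1]$ put
$$z_t=\big((1-t)\epsilon+tq\big)\big((1-t)\epsilon^{-1}+t\big),\qquad
\psi^t=\Rot(z_t)\,\big((1-t)\mathrm{Id}+tU\big)\,df .$$
Neither factor of $z_t$ vanishes, and $(1-t)\mathrm{Id}+tU$ is triangular with positive diagonal. So $\psi^t$
is a formal immersion. Since $z_0=1$ and $z_1=q$, we have $\psi^0=df$ and $\psi^1=RU\,df=dg$.

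Apply Theorem \ref{formula} with $m=2$, $n=p=3$, $a=1$, with $\iota=f$, with $\gamma$ dual to the metric induced
by $f$, and with $u^t=(1-t)f+tg$. These data are given by fixed expressions, with $\epsilon$ as a parameter. We
obtain a regular homotopy from $f$ to $g$ given by a fixed expression.

Finally make it generic by Lemma \ref{gen}, using the embedding $e_f$. This too is given by an expression, and the
coefficients of $\Pi$ are added to the parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $K$ be the generic regular homotopy of Theorem \ref{surf}, and fix its parameter $\lambda$. Replace each patch
by the closure of its interior. The patches still cover $F$. At every point of a patch the jets of $f$ and $g$
now agree with those of the corresponding rational maps.

Fix $k\in\{2,3,4\}$. The equations \eqref{sys} for $K$, and their Jacobian, are fixed Nash functions of
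$$(J_1,q_1),\dots,(J_k,q_k),\ t,\ \lambda ,$$
where $J_b$ stands for the pair of jets of $f,g$ at $x_b$ and $q_b=q(x_b)$. Let $\widetilde S$ be the set of values of
these variables at which the functions are defined, $0<t<1$, the equations hold, and the Jacobian is nonzero. Let
$S$ be its projection to the variables $(J_1,\dots,J_k,\lambda)$. By (S1) these are semialgebraic sets, and they
depend only on $k$.

Choose an ordered $k$-tuple of patches, repetitions allowed. Let $J_b(x)$ be the pair of jets at $x\in\R^2$ of the two
rational maps belonging to the $b$th patch, defined wherever their denominators are nonzero. Let $\widetilde Z$ be
the set of $(x_1,\dots,x_k,q_1,\dots,q_k,t)$ such that
$$\big((J_1(x_1),q_1),\dots,(J_k(x_k),q_k),t,\lambda\big)\in\widetilde S .$$
We do not require $x_b$ to lie in the patch, and we allow both signs of $q_b$.

Near a point of $\widetilde Z$ each $q_b$ extends uniquely to an analytic lift. The point is then a nondegenerate
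solution of an analytic system of $2k+1$ equations in $(x_1,\dots,x_k,t)$. So $\widetilde Z$ is discrete, and by (S2) it
is finite. Its projection to $\R^{2k}$ is the finite set
$$Z=\big\{(x_1,\dots,x_k):\ (J_1(x_1),\dots,J_k(x_k),\lambda)\in S\big\}.$$

The entries of $J_b(x)$ are rational functions of degree $O(d)$, and $S$ is fixed. After clearing denominators, $Z$ is
defined by sign conditions on a bounded number of polynomials of degree $O(d)$. By (S3), $|Z|=O(d^{2k})$. The fibers
of $\widetilde Z\to Z$ are finite fibers of the fixed map $\widetilde S\to S$. So by (S2), $|\widetilde Z|=O(d^{2k})$ as well.
All the implied constants are absolute.

Every CE of $K$ with $k$ sheets gives a point of $\widetilde Z$ for at least one of the $\ell^k$ tuples of patches.
Distinct CEs give distinct points, as they occur at distinct times. So there are $O(\ell^kd^{2k})=O(N^k)$ of them.
\end{proof}

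\section{Proof that the exponents are attained}\label{low}

We write $\mathbb{T}=(\R/2\pi\Z)^2$.

\begin{proof}[Proof of Theorem \ref{lower}(1)]
A metric of constant curvature on each component gives $F$ an atlas whose transition maps are projective, and so
rational. Using a partition of unity built from piecewise polynomial bump functions, any immersion can be $C^1$
approximated by one which is piecewise rational and of class $C^{s+1}$. So the given class contains a stable
immersion $g$ of this kind, which we fix.

Fix also an immersion $G:\mathbb{T}\to\E$, given by trigonometric polynomials, and five disjoint closed discs
$D_1,\dots,D_5$ in $\mathbb{T}$ with the following properties. The images of $D_1,D_2$ meet transversally in one circle,
interior to both. The images of $D_3,D_4,D_5$ have a transverse triple point, interior to all three. Such an
immersion is obtained from an embedded torus by finger moves, followed by approximation. Both properties persist
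under $C^1$ small changes of the five maps $G|_{D_b}$, made independently of one another.

Put $\nu_G=\partial_1G\times\partial_2G$. For small $\eta>0$,
$$\Theta(\theta,z)=G(\theta)+z\,\nu_G(\theta)$$
is an orientation preserving local diffeomorphism on $\mathbb{T}\times(-\eta,\eta)$. Choose an orientation preserving
affine map $L$ such that $L(g(F))\subset\R^2\times(-\eta,\eta)$, and such that $L\circ g$ maps some disc $\Delta\subset F$
onto the graph of a function over $[-1,1]^2$ whose gradient is less than $\eta$. This is done by rotating, stretching
horizontally and compressing vertically. For an integer $d$ put
$$W_d(x,y,z)=(2d\arctan x,\ 2d\arctan y,\ z),\qquad f_0=\Theta\circ W_d\circ L\circ g .$$

The map $\Theta\circ W_d\circ L$ is an orientation preserving local diffeomorphism on a convex set containing
$g(F)$. By rescaling about a point it is joined to an affine map, and then to the identity, through local
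diffeomorphisms. So $f_0$ is an immersion regularly homotopic to $g$. The sine and cosine of $2d\arctan x$ are rational
functions of degree $2d$. So $f_0$ is rational of degree $O(d)$ on each patch of $g$.

On $\Delta$ use the coordinates $\theta=(2d\arctan x,2d\arctan y)$, which range over a square of side $\pi d$. There
$$f_0(\theta)=G(\theta)+\zeta(\theta)\,\nu_G(\theta),\qquad|\zeta|<\eta,\quad|\nabla\zeta|<\eta .$$
For large $d$ this square contains at least $d^2/16$ disjoint lifts of each disc $D_b$. On each lift, $f_0$ is $C^1$ close
to $G|_{D_b}$, provided $\eta$ was chosen small enough in terms of $G$ alone.

By Lemma \ref{gen}, with the embedding $e_g$, perturb $f_0$ slightly to a stable immersion $f$. The pair $f,g$ has size
$N=O(d^2)$. Each choice of lifts of $D_1,D_2$ gives its own double circle of $f$. Each choice of lifts of $D_3,D_4,D_5$
gives its own triple point. Thus
$$\delta(f)\geq(d^2/16)^2,\qquad\tau(f)\geq(d^2/16)^3 ,$$
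while $\delta(g)$ and $\tau(g)$ do not depend on $d$. A generic regular homotopy between $f$ and $g$ has at least
$\delta(f)-\delta(g)$ tangencies and at least $(\tau(f)-\tau(g))/2$ CEs of type $T$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(2)]
Let $F=F_1\sqcup\dots\sqcup F_4$, each $F_b$ being a copy of $\mathbb{T}$. Suppose that no point lies in all four images
$f(F_b)$. Define $\lk(f)$ to be the degree of the map $F_1\times\dots\times F_4\to\R^9\setminus\{0\}$ given by
$$(x_1,\dots,x_4)\mapsto\big(f(x_1)-f(x_4),\ f(x_2)-f(x_4),\ f(x_3)-f(x_4)\big).$$
This is the 4-linking number; compare [AMSW]. In a generic regular homotopy it changes by $\pm1$ at each quadruple
point having one sheet from every component, and it is otherwise constant. So it is an invariant of order one.

It is nonzero on at least one side of such a quadruple point. Hence there is a stable immersion $g$ with
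$\lk(g)\neq0$, and by approximation we may take $g$ to be given by trigonometric polynomials.

For odd $d$ let $\mu_d$ be the covering $\theta\mapsto d\theta$ of each $F_b$, and put $f_0=g\circ\mu_d$. Since $\mu_d$ has
degree $d^2$ on each component, $\lk(f_0)=d^8\lk(g)$.

On each torus the frame $(\partial_1g,\partial_2g,\nu_g)$ induces a homomorphism
$\pi_1(\mathbb{T})\to\pi_1(GL_3^+(\R))=\Z/2$. The frame of $f_0$ induces $d$ times this homomorphism, which is the same
one. So the map $R$ of the pair $f_0,g$ has a lift $q$. The family $\psi^t$ of Section \ref{upp} is therefore defined, and
by Theorem \ref{formula} the immersions $f_0$ and $g$ are regularly homotopic.

By Lemma \ref{gen}, with the embedding $e_g$, perturb $f_0$ to a stable immersion $f$ with the same value of $\lk$. Cover
each torus by four squares, with coordinates of the form $\tan((\theta_b-\theta_b^0)/2)$, $b=1,2$. In these coordinates $f$
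and $g$ are rational of degree $O(d)$, so the pair has size $N=O(d^2)$. Every generic regular homotopy between them has
at least
$$|\lk(f)-\lk(g)|\geq d^8-1$$
quadruple points. This proves Theorem \ref{lower}.
\end{proof}

\begin{thebibliography}{CDMW}

\bibitem[AMSW]{AMSW} S. Avvakumov, I. Mabillard, A. Skopenkov, U. Wagner:
``Eliminating higher-multiplicity intersections, III. Codimension 2.'' arXiv:1511.03501.

\bibitem[BPR]{BPR} S. Basu, R. Pollack, M.-F. Roy:
\emph{Algorithms in Real Algebraic Geometry.} Second edition, Springer, 2006.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy:
\emph{Real Algebraic Geometry.} Springer, 1998.

\bibitem[CDMW]{CDMW} G. Chambers, D. Dotterrer, F. Manin, S. Weinberger:
``Quantitative null-cobordism.'' J. Amer. Math. Soc. 31 (2018), 1165--1203.

\bibitem[Go]{Go} V. V. Goryunov:
``Local invariants of mappings of surfaces into three-space.''
The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997, 223--255.

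\bibitem[Gr]{Gr} M. Gromov:
\emph{Partial Differential Relations.} Springer, 1986.

\bibitem[GE]{GE} M. Gromov, Ya. Eliashberg:
``Removal of singularities of smooth mappings.'' Math. USSR Izv. 5 (1971), 615--639.

\bibitem[H]{H} M. W. Hirsch:
``Immersions of manifolds.'' Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem[MM]{MM} M. Malisoff, F. Mazenc:
\emph{Constructions of Strict Lyapunov Functions.} Springer, 2009.

\bibitem[MY]{MY} K. Mehlhorn, C.-K. Yap:
``Constructive Whitney--Graustein theorem: or how to untangle closed planar curves.''
SIAM J. Comput. 20 (1991), 603--621.

\bibitem[N1]{N1} T. Nowik:
``Order one invariants of immersions of surfaces into 3-space.'' Math. Ann. 328 (2004), 261--283.

\bibitem[N2]{N2} T. Nowik:
``Higher order invariants of immersions of surfaces into 3-space.'' Pacific J. Math. 223 (2006), 333--347.

\bibitem[N3]{N3} T. Nowik:
``Complexity of plane and spherical curves.'' Duke Math. J. 148 (2009), 107--118.

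\bibitem[S]{S} S. Smale:
``A classification of immersions of the two-sphere.'' Trans. Amer. Math. Soc. 90 (1958), 281--290.

\bibitem[V]{V} C. Villani:
``Hypocoercivity.'' Mem. Amer. Math. Soc. 202 (2009), no. 950.

\end{thebibliography}

\end{document}
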